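\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\partial}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}
\newcommand{\Cc}{\mathscr{C}_b^{\alpha+\beta}}

\title{\textbf{Schauder estimates for supercritical drifted L\'evy operators
through finite differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudru de Raynal, Menozzi and Priola proved global parabolic Schauder
estimates for the sum of a L\'evy generator of order $\alpha\in(0,1)$ and a
possibly unbounded, locally $\beta$-H\"older drift, when $\alpha+\beta>1$.
We give a short proof of their theorem and of the associated existence and
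uniqueness result. The estimate comes from applying Duhamel's formula to a
mixed second difference of the solution, in a small ball that follows one
integral curve of the drift. The argument uses no frequency decomposition, no
stability property of the flow and no second derivative of the heat kernel.
It works under weaker assumptions, which every non-degenerate $\alpha$-stable
operator with $\alpha\in(0,1)$ satisfies.
\end{abstract}

\section{Statement of the problem and main results}

Given $T>0$, we consider the Cauchy problem
\begin{equation}\label{PDE}
\begin{aligned}
\p_tu(t,x)+Lu(t,x)+F(t,x)\cdot Du(t,x)&=-f(t,x)
 &&\text{on }[0,T)\times\R^d,\\
u(T,x)&=g(x)&&\text{on }\R^d.
\end{aligned}
\end{equation}
Here $D$ is the spatial gradient and $L$ is a L\'evy generator of order
$\alpha\in(0,1)$, for instance $\Delta^{\alpha/2}$. The drift $F$ is
measurable in time, locally $\beta$-H\"older continuous in space, and may be
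unbounded. The problem is called \emph{supercritical} because the transport
term has higher order than $L$. It was nevertheless shown in \cite{CMP} that,
if $\alpha+\beta>1$, then
\begin{equation}\label{SCH}
\|u\|_{L^\infty([0,T],C_b^{\alpha+\beta})}\le
C\big(\|g\|_{C_b^{\alpha+\beta}}+\|f\|_{L^\infty([0,T],C_b^{\beta})}\big),
\end{equation}
with a constant which does not involve the size of $F$. The purpose of this
note is to give an elementary proof of that result, in its full generality.

\medskip
\noindent\textbf{Related results.}
For $L=\Delta^{\alpha/2}$ and a bounded drift, interior estimates were
obtained by Silvestre \cite{Sil} through the extension problem. The proof of
\eqref{SCH} in \cite{CMP} expands the solution around an operator frozen along
a flow of $F$. It separates a diagonal and an off-diagonal regime, changes the
freezing point between them, and relies on weighted bounds for two derivatives
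of the heat kernel. For general stable operators these bounds require
$\alpha>1/2$. Hao, Wang and Wu \cite{HWW} combined freezing along the flow with
Littlewood--Paley theory and treated variable coefficients, again for
$\alpha>1/2$.

A second approach rests on a maximum principle for frequency-localized
functions. Ling and Zhao \cite{LiZ} used it for elliptic equations with
absolutely continuous L\'evy measures. Recently, Li and Zhao \cite{LZ} proved
the a priori estimate for all non-degenerate $\alpha$-stable operators,
$\alpha\in(0,1)$, stating it for smooth solutions and bounded drifts. Theirs is
the shortest earlier proof that we know. It uses the Littlewood--Paley
characterization of H\"older spaces, a further decomposition into cones, and a
maximum principle for band-limited functions which is proved by compactness and
analyticity. It is based on the polar form of the L\'evy measure, which the
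assumptions of \cite{CMP} do not provide. Proposition \ref{MAINPROP} below is
the counterpart of their main inequality.

\medskip
\noindent\textbf{Outline of the finite difference approach.}
Write $\delta_h\phi=\phi(\cdot+h)-\phi$. To bound $\delta_hDu(t,x)$, we follow
one integral curve of $F$ issued from $(t,x)$ and estimate $\delta_k\delta_hu$
by Duhamel's formula, over a time $\tau$ and in a ball of radius $R$. The four
lengths
\[
|k|\ \ll\ |h|\ \ll\ \tau^{1/\alpha}\ \ll\ R
\]
are in geometric progression, with a large fixed ratio $N$. Each of the three
gaps makes one error small. The first allows us to replace the derivative by a
difference quotient. The second gives the semigroup enough time to damp the
difference. The third makes the effect of leaving the ball negligible. All
three errors are small multiples of the H\"older seminorm of $Du$ and can be
absorbed. Inside the ball, the source and the drift are simply bounded by their
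oscillation, which is of order $R^\beta$. In particular they are never
integrated against a derivative of the heat kernel, and no singular integral
appears.

The ingredients have well-known ancestors. Moving along the drift and cutting
off is the device of Krylov and Priola \cite{KP}, also used in \cite{CMP,HWW}.
Finite differences in Schauder theory go back to Brandt \cite{Bra}, and the
absorption of a small multiple of the top seminorm is familiar from Simon
\cite{Sim}. Debussche and Fournier \cite{DF} studied densities of jump
processes by testing differences against a one-step approximation whose
duration is tuned to the increment. What we add is the combination described
above, in which the radius of the cut-off shrinks with $|h|$.

\medskip
\noindent\textbf{Organization of this paper.}
The assumptions and the results are stated in the rest of this section.
Section \ref{SEC_EST} proves \eqref{SCH} and Section \ref{SEC_EX} constructs
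the solution. Section \ref{SEC_H} checks that our assumption on $L$ follows
from those of \cite{CMP}, and that it holds for stable operators. No result of
the papers just discussed is used in the proofs.

\subsection{Setting}

Throughout, $\alpha,\beta\in(0,1)$ satisfy $\alpha+\beta>1$, and we set
\[
\gamma:=\alpha+\beta-1\in(0,\alpha\wedge\beta).
\]

\subsubsection{H\"older spaces and assumptions on the data}

For $a\in(0,1]$ let $[\phi]_a=\sup_{h\ne0}|h|^{-a}\|\delta_h\phi\|_\infty$. We
use the norms
\[
\|\phi\|_{C_b^\beta}=\|\phi\|_\infty+[\phi]_\beta,\qquad
\|\phi\|_{C_b^{\alpha+\beta}}=\|\phi\|_\infty+\|D\phi\|_\infty+[D\phi]_\gamma .
\]
For functions of $(t,x)$, each of these terms is replaced by its supremum over
$t\in[0,T]$. This defines $[\,\cdot\,]_{a,T}$ and the norms in \eqref{SCH}.
The assumptions on the data are those of \cite{CMP}.
\begin{itemize}
\item[\A{S}] $f$ is Borel, $f\in L^\infty([0,T],C_b^\beta)$ and
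$g\in C_b^{\alpha+\beta}$.
\item[\A{D}] $F:[0,T]\times\R^d\to\R^d$ is Borel and locally bounded, and
$|F(t,x)-F(t,y)|\le K_0|x-y|^\beta$ whenever $t\in[0,T]$ and $|x-y|\le1$.
\end{itemize}

\subsubsection{Operators considered}

Let $\nu$ be a Borel measure on $\R^d\setminus\{0\}$, not necessarily
symmetric, with $\int(1\wedge|z|)\,\nu(dz)<\infty$. For bounded, locally
Lipschitz $\phi$ put
\[
L\phi(x)=\int_{\R^d}\big(\phi(x+z)-\phi(x)\big)\,\nu(dz).
\]
Let $(Z_t)_{t\ge0}$ be the associated L\'evy process and $\mu_t$ the law of
$Z_t$, so that
$\E e^{i\xi\cdot Z_t}=\exp\big(t\int(e^{i\xi\cdot z}-1)\,\nu(dz)\big)$. The
semigroup $P_t\phi(x)=\E\phi(x+Z_t)$ satisfies $\p_tP_t\phi=P_tL\phi$ for
$\phi\in C_0^\infty(\R^d)$; see \cite{Sato}. The assumptions of \cite{CMP} on
$L$ are the following.
\begin{itemize}
\item[\A{NDa}] For $t>0$, $\mu_t$ has a $C^2$ density $p_t$. For each
$a\in(0,\alpha)$ there is $c>0$ such that
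$\int|y|^ap_t(y)\,dy\le c\,t^{a/\alpha}$ for $t\in(0,1]$.
\item[\A{NDb}] There is $c>0$ such that
$\int|y|^\beta|D^jp_t(y)|\,dy\le c\,t^{(\beta-j)/\alpha}$ for $t\in(0,1]$ and
$j=1,2$.
\end{itemize}
We shall only need a consequence of them.
\begin{itemize}
\item[\A{H}] For $t>0$, $\mu_t$ has a density. There is $\Lambda>0$ such that,
for all $R,t\in(0,1]$ and $\phi\in C_b^\beta$,
\begin{align}
\int_{\R^d}\Big(1\wedge\frac{|z|}{R}\Big)\,\nu(dz)&\le\Lambda R^{-\alpha},
\label{H1}\\
[P_t\phi]_1&\le\Lambda\,t^{(\beta-1)/\alpha}\,[\phi]_\beta.\label{H2}
\end{align}
\end{itemize}

\begin{PROP}\label{PROP_H}
Assumption \A{H} holds in each of the following cases.
\begin{itemize}
\item[(i)] \A{NDa} and \A{NDb} hold. Then $\Lambda$ depends only on $d$,
$\alpha$, $\beta$ and the constants in these assumptions.
\item[(ii)] $\sup_{0<r\le1}r^\alpha\nu(|z|>r)<\infty$ and
$\nu\ge\I_{\{|z|\le K\}}\nu_0$ for some $K>0$. Here
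$\nu_0=r^{-1-\alpha}dr\,\tilde\mu(d\omega)$ in polar coordinates $z=r\omega$,
and $\tilde\mu$ is a finite measure on $\mathbb S^{d-1}$ whose support spans
$\R^d$.
\end{itemize}
\end{PROP}

Case (ii) contains all non-degenerate $\alpha$-stable operators, in particular
$\sum_j(\p^2_{x_jx_j})^{\alpha/2}$, and their truncations. It puts no further
restriction on $\alpha$ or $\beta$.

\subsection{Main results}

As in \cite{CMP}, $\Cc$ denotes the set of continuous functions $u$ on
$[0,T]\times\R^d$ with $\|u\|_{L^\infty([0,T],C_b^{\alpha+\beta})}<\infty$
which are primitives in time of a function $\p_tu$ that is locally bounded and
locally $\gamma$-H\"older in $x$, uniformly in $t$. Such a function
\emph{solves} \eqref{PDE} if
\begin{equation}\label{INT}
u(t,x)=g(x)+\int_t^T\big(f+Lu+F\cdot Du\big)(r,x)\,dr,
\qquad(t,x)\in[0,T]\times\R^d .
\end{equation}

\begin{THM}[Schauder estimates]\label{THM_EST}
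Assume \A{S}, \A{D} and \A{H}. There is $C=C(\alpha,\beta,\Lambda,K_0,T)$ such
that every solution $u\in\Cc$ of \eqref{PDE} satisfies \eqref{SCH}.
\end{THM}

\begin{THM}[Existence and uniqueness]\label{THM_EX}
Under the same assumptions, \eqref{PDE} has exactly one solution in $\Cc$.
\end{THM}

By Proposition \ref{PROP_H}(i), these statements contain the two main theorems
of \cite{CMP}.

\section{Proof of the Schauder estimates through finite differences}
\label{SEC_EST}

We record three inequalities for $\phi\in C_b^{\alpha+\beta}$. Taylor's formula
in the direction of $D\phi(x)$, and the mean value theorem applied to
$\delta_h\phi$, give
\begin{align}
|D\phi(x)|&\le\varepsilon^{-1}\sup_{|k|=\varepsilon}|\delta_k\phi(x)|
 +\varepsilon^\gamma[D\phi]_\gamma,\qquad\varepsilon>0,\label{TAYLOR}\\
\|\delta_k\delta_h\phi\|_\infty&\le[D\phi]_\gamma\,|k|\,|h|^\gamma .
\label{MIXED}
\end{align}
Since $\delta_k$ and $\delta_h$ commute, we may exchange $k$ and $h$ on the
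right of \eqref{MIXED}. Now $|k||h|^\gamma\le|k|^\beta|h|^\alpha$ if
$|k|\le|h|$, and $|h||k|^\gamma\le|k|^\beta|h|^\alpha$ if $|k|\ge|h|$. Hence
\begin{equation}\label{BETA}
[\delta_h\phi]_\beta\le[D\phi]_\gamma\,|h|^\alpha .
\end{equation}

\subsection{A local Duhamel inequality}

Let $B_R$ be the ball of radius $R$ centred at the origin.

\begin{LEM}\label{LEM_DUH}
Let $\tau>0$ and $R\in(0,1]$. If $w$ is bounded and locally Lipschitz on
$[0,\tau]\times\R^d$, then
\begin{equation}\label{DUH}
|w(0,0)|\le\|P_\tau w(\tau,\cdot)\|_\infty
+\tau\,\|(\p_s+L)w\|_{L^\infty((0,\tau)\times B_R)}
+2\Lambda\tau R^{-\alpha}\|w\|_\infty .
\end{equation}
\end{LEM}

\begin{proof}
For a compactly supported Lipschitz function $\psi$ on $[0,\tau]\times\R^d$,
Duhamel's formula reads
\begin{equation}\label{DYNKIN}
\psi(0,0)=\E\psi(\tau,Z_\tau)-\int_0^\tau\E\big[(\p_s+L)\psi(s,Z_s)\big]\,ds .
\end{equation}
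For smooth $\psi$ this follows by differentiating $P_s\psi(s,\cdot)(0)$. In
general, extend $\psi$ constantly in time and mollify it in both variables.
Then $(\p_s+L)\psi_n\to(\p_s+L)\psi$ boundedly and almost everywhere, which
suffices because $Z_s$ has a density.

Take $\chi(y)=(1-|y|/R)_+$, for which $|\delta_z\chi|\le1\wedge(|z|/R)$. By
\eqref{H1} we have $|L\chi|\le\Lambda R^{-\alpha}$, so that \eqref{DYNKIN} with
$\psi=\chi$ gives
\begin{equation}\label{TAIL}
\E[1-\chi(Z_\tau)]\le\Lambda\tau R^{-\alpha}.
\end{equation}
Now apply \eqref{DYNKIN} to $\psi=\chi w$. By \eqref{TAIL},
$\E\psi(\tau,Z_\tau)$ differs from $P_\tau w(\tau,\cdot)(0)$ by at most
$\Lambda\tau R^{-\alpha}\|w\|_\infty$. Moreover,
\[
(\p_s+L)\psi(s,y)=\chi(y)\,(\p_s+L)w(s,y)
+\int_{\R^d}\delta_z\chi(y)\,w(s,y+z)\,\nu(dz),
\]
and the last integral is bounded by $\Lambda R^{-\alpha}\|w\|_\infty$.
\end{proof}

\subsection{The equation along an integral curve}

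Let $u\in\Cc$ solve \eqref{PDE}, and set
\[
M:=[Du]_{\gamma,T}<\infty,\qquad A:=[f]_{\beta,T}+K_0\|Du\|_\infty .
\]
Fix $(t,x)\in[0,T)\times\R^d$. By \A{D}, $F$ is continuous in space and has at
most linear growth. Carath\'eodory's existence theorem \cite[Chapter 2]{CL} and
Gronwall's lemma therefore provide a Lipschitz curve $\theta$ on $[0,T-t]$ with
$\theta_0=x$ and $\dot\theta_s=F(t+s,\theta_s)$ a.e. Any such curve will do.
Put
\[
v(s,y):=u(t+s,\theta_s+y).
\]
The function $u$ is locally Lipschitz, hence differentiable a.e., and the map
$(s,y)\mapsto(t+s,\theta_s+y)$ preserves Lebesgue measure. So the chain rule
gives, for a.e.\ $(s,y)$,
\[
(\p_s+L)v(s,y)=-f(t+s,\theta_s+y)
-\big[F(t+s,\theta_s+y)-F(t+s,\theta_s)\big]\cdot Dv(s,y).
\]
Consequently
\begin{equation}\label{OSC}
\big|(\p_s+L)v(s,y)+f(t+s,\theta_s)\big|\le A|y|^\beta
\qquad\text{a.e.\ on }(0,T-t)\times B_1 .
\end{equation}
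The equation will be used only through \eqref{OSC}.

\subsection{Control of the H\"older modulus of the gradient}

\begin{PROP}\label{MAINPROP}
Choose $N=N(\alpha,\beta,\Lambda)\ge1$ so large that
\begin{equation}\label{CHOICE}
2N^{-\gamma}+\Lambda N^{\beta-1}+2\Lambda N^{-\alpha}\le\tfrac12 .
\end{equation}
Then $M\le2[Dg]_\gamma+24N^4\big(A+\|Du\|_\infty\big)$.
\end{PROP}

\begin{proof}
Let $(t,x)$ and $v$ be as above. Let $0<|h|\le1/(3N^2)$ and $|k|=|h|/N$, and
set
\[
\tau:=(N|h|)^\alpha\wedge(T-t),\qquad R:=N^2|h|,\qquad
\sigma:=|k||h|^\gamma=|h|^{\alpha+\beta}/N .
\]
We apply Lemma \ref{LEM_DUH} to $w:=\delta_k\delta_hv$ and bound the three
terms of \eqref{DUH} in turn.

\smallskip
\noindent\emph{(i) The semigroup term.} If $\tau=T-t$, then $w(\tau,\cdot)$ is
a translate of $\delta_k\delta_hg$, and \eqref{MIXED} gives
$\|P_\tau w(\tau,\cdot)\|_\infty\le[Dg]_\gamma\,\sigma$. Otherwise
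$\tau=(N|h|)^\alpha\le1$. Since $P_\tau$ commutes with $\delta_k$, \eqref{H2}
and \eqref{BETA} give
\[
\|P_\tau w(\tau,\cdot)\|_\infty\le|k|\,[P_\tau\delta_hv(\tau,\cdot)]_1
\le|k|\,\Lambda(N|h|)^{\beta-1}M|h|^\alpha=\Lambda N^{\beta-1}M\sigma .
\]

\noindent\emph{(ii) The source term.} For $y\in B_R$, the four points $y$,
$y+h$, $y+k$, $y+h+k$ lie in $B_{3R}\subset B_1$. The operator
$\delta_k\delta_h$ commutes with $\p_s+L$ and annihilates $f(t+s,\theta_s)$,
which does not depend on $y$. By \eqref{OSC},
\[
\tau\,\|(\p_s+L)w\|_{L^\infty((0,\tau)\times B_R)}\le4\tau A(3R)^\beta
\le12N^{\alpha+2\beta}A|h|^{\alpha+\beta}\le12N^4A\sigma .
\]

\noindent\emph{(iii) The localization term.} We have
$\tau R^{-\alpha}\le N^{-\alpha}$, and $\|w\|_\infty\le M\sigma$ by
\eqref{MIXED}. This term is thus at most $2\Lambda N^{-\alpha}M\sigma$.

\smallskip
Adding up, we find that for every $k$ of length $|h|/N$,
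\[
\frac{|\delta_k\delta_hu(t,x)|}{|k|\,|h|^\gamma}\le
[Dg]_\gamma+\big(\Lambda N^{\beta-1}+2\Lambda N^{-\alpha}\big)M+12N^4A .
\]
Apply \eqref{TAYLOR} with $\varepsilon=|h|/N$ to $\phi=\delta_hu(t,\cdot)$,
for which $[D\phi]_\gamma\le2M$. In view of \eqref{CHOICE},
\[
|h|^{-\gamma}|\delta_hDu(t,x)|\le[Dg]_\gamma+\tfrac12M+12N^4A .
\]
This bound is obvious for $t=T$. For $|h|>1/(3N^2)$, the left-hand side is at
most $6N^2\|Du\|_\infty$. Taking the supremum over $t$, $x$ and $h$ yields
\[
M\le[Dg]_\gamma+\tfrac12M+12N^4\big(A+\|Du\|_\infty\big),
\]
and the claim follows because $M$ is finite.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{THM_EST}}

Write $U:=\|u\|_{L^\infty([0,T],C_b^{\alpha+\beta})}$ and
$Q:=\|g\|_{C_b^{\alpha+\beta}}+\|f\|_{L^\infty([0,T],C_b^\beta)}$. By
\eqref{TAYLOR},
$\|Du\|_\infty\le2\varepsilon^{-1}\|u\|_\infty+\varepsilon^\gamma M$. We choose
$\varepsilon$ with $24N^4(1+K_0)\varepsilon^\gamma=1/2$ and insert this in
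Proposition \ref{MAINPROP}. We obtain
\[
U\le C_1\big(Q+\|u\|_\infty\big),\qquad C_1=C_1(\alpha,\beta,\Lambda,K_0).
\]
Next, Lemma \ref{LEM_DUH} with $w=v$, $R=1$ and $\tau=T-t$ gives, by
\eqref{OSC},
\[
\|u\|_\infty\le\|g\|_\infty+T\big(\|f\|_\infty+A+2\Lambda\|u\|_\infty\big)
\le(1+T)Q+T(K_0+2\Lambda)U .
\]
If $T\le T_0:=1\wedge\big(2C_1(K_0+2\Lambda)\big)^{-1}$, the two inequalities
imply $U\le6C_1Q$. For a general $T$, split $[0,T]$ into $\lceil T/T_0\rceil$
equal intervals. Apply this bound on each of them, from the last to the first,
with the value of $u$ at the right endpoint as terminal datum. This proves
\eqref{SCH}.\qed

\section{Existence result}\label{SEC_EX}

We prove Theorem \ref{THM_EX}. Uniqueness follows from Theorem \ref{THM_EST}
by linearity. For existence, we use the classical probabilistic formula for
smooth data and then pass to the limit. Note that \eqref{H1} with $R=1$ gives
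\begin{equation}\label{LBOUND}
\|L\phi\|_\infty\le\Lambda\big(2\|\phi\|_\infty+\|D\phi\|_\infty\big).
\end{equation}
Applied to $\delta_h\phi$, this shows that $L$ maps $C_b^{\alpha+\beta}$
boundedly into the bounded $\gamma$-H\"older functions. Hence a continuous
$u\in L^\infty([0,T],C_b^{\alpha+\beta})$ which satisfies \eqref{INT}
automatically belongs to $\Cc$.

\subsection{Smooth data}

Suppose that $F$, $f$, $g$ and all their spatial derivatives are bounded. In
this subsection $C$ may depend on these bounds. For each path of $Z$, the
equation
\[
X^{t,x}_s=x+\int_t^sF(r,X_r^{t,x})\,dr+Z_s-Z_t,\qquad s\in[t,T],
\]
is an ordinary differential equation for $X_s^{t,x}-(Z_s-Z_t)$. It has a unique
solution, which is smooth in $x$, and Gronwall's lemma bounds its
$x$-derivatives by deterministic constants. Therefore
\[
u(t,x):=\E\Big[g(X_T^{t,x})+\int_t^Tf(r,X_r^{t,x})\,dr\Big]
\]
is bounded in $C_b^2(\R^d)$, uniformly in $t$. For $t\le s$, the flow property
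and the independence of the increments of $Z$ give
$u(t,x)=\E\big[u(s,X_s^{t,x})+\int_t^sf(r,X_r^{t,x})\,dr\big]$. We apply It\^o's
formula \cite[Section 4.4]{App} to the fixed function $u(s,\cdot)$ and get
\begin{equation}\label{STEP}
u(t,x)-u(s,x)=\E\int_t^sG_s(r,X_r^{t,x})\,dr,
\end{equation}
where $G_s(r,y):=f(r,y)+Lu(s,y)+F(r,y)\cdot Du(s,y)$.

By \eqref{LBOUND}, $G_s(r,\cdot)$ is bounded and Lipschitz, uniformly in $r$
and $s$. So \eqref{STEP} shows that $u$ is Lipschitz in time. Interpolating
with the $C_b^2$ bound gives
$\|Du(s,\cdot)-Du(r,\cdot)\|_\infty\le C|s-r|^{1/2}$, and then \eqref{LBOUND}
gives $\|G_s(r,\cdot)-G_r(r,\cdot)\|_\infty\le C|s-r|^{1/2}$. Also,
\eqref{TAIL} with $R=1$ implies $\E[1\wedge|X_r^{t,x}-x|]\le C(r-t)$. Thus
\eqref{STEP} becomes
\[
\Big|u(t,x)-u(s,x)-\int_t^sG_r(r,x)\,dr\Big|\le C(s-t)^{3/2}.
\]
Summing over a partition of $[t,T]$ whose mesh tends to zero, we obtain
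\eqref{INT}.

\subsection{General data and compactness}

Let $\rho_n$ be a standard mollifier supported in $B_{1/n}$, and let $\pi_n$ be
the nearest point projection onto $\overline{B_n}$, which is $1$-Lipschitz.
With convolutions taken in space, set
\[
F_n=(\pi_n\circ F)*\rho_n,\qquad f_n=f*\rho_n,\qquad g_n=g*\rho_n .
\]
These data are of the type just treated, and they converge locally uniformly to
$F$, $f$, $g$. The drift $F_n$ satisfies \A{D} with the same $K_0$, and the
norms of $f_n$ and $g_n$ in \eqref{SCH} do not exceed those of $f$ and $g$. By
Theorem \ref{THM_EST}, the corresponding solutions $u_n$ are bounded in
$L^\infty([0,T],C_b^{\alpha+\beta})$. By \eqref{INT} and \eqref{LBOUND}, they
are also locally Lipschitz in $(t,x)$, uniformly in $n$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
continuous function $u$. For each $t$, the gradients $Du_n(t,\cdot)$ are
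bounded and uniformly $\gamma$-H\"older. They therefore converge locally
uniformly to $Du(t,\cdot)$, and $u\in L^\infty([0,T],C_b^{\alpha+\beta})$.
Since $|\delta_zu_n|\le C(1\wedge|z|)$, we have $Lu_n\to Lu$ pointwise and
boundedly. Dominated convergence now gives \eqref{INT} for $u$.\qed

\section{Verification of assumption \A{H}}\label{SEC_H}

We prove Proposition \ref{PROP_H}. Let $q$ be a $C^1$ probability density with
$\int|y|^\beta|Dq(y)|\,dy<\infty$. Then $Dq$ is integrable and has integral
zero. Hence, for $\phi\in C_b^\beta$,
\begin{equation}\label{CANCEL}
\Big|D_x\int\phi(x+y)\,q(y)\,dy\Big|
=\Big|\int\delta_y\phi(x)\,Dq(y)\,dy\Big|
\le[\phi]_\beta\int|y|^\beta|Dq(y)|\,dy .
\end{equation}

\subsection{Operators satisfying \A{NDa} and \A{NDb}}

Inequality \eqref{H2} follows from \eqref{CANCEL} with $q=p_t$ and \A{NDb} with
$j=1$. To prove \eqref{H1}, put
$\Phi(\xi)=\int(1-\cos(\xi\cdot z))\,\nu(dz)$, so that
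$|\E e^{i\xi\cdot Z_t}|=e^{-t\Phi(\xi)}$. Since $1-\cos b\le2|b|^\gamma$,
\A{NDa} with $a=\gamma$ gives
\[
1-e^{-t\Phi(\xi)}\le\E[1-\cos(\xi\cdot Z_t)]\le2c\,|\xi|^\gamma t^{\gamma/\alpha},
\qquad t\in(0,1].
\]
For $1/t=1+(4c)^{\alpha/\gamma}|\xi|^\alpha$ the right-hand side is at most
$1/2$. Therefore $\Phi(\xi)\le1/t\le C(1+|\xi|^\alpha)$.

Let $Y$ be a standard Cauchy vector in $\R^d$. Then
$\E\cos(Y\cdot z)=e^{-|z|}$, and $\E|Y|^\alpha<\infty$ because $\alpha<1$.
Using $1\wedge b\le2(1-e^{-b})$ for $b\ge0$, we get, for $R\le1$,
\[
\int\Big(1\wedge\frac{|z|}R\Big)\,\nu(dz)\le2\int\big(1-e^{-|z|/R}\big)\,\nu(dz)
=2\,\E\Phi(Y/R)\le2C\big(1+\E|Y|^\alpha\big)R^{-\alpha}.
\]
This proves (i).

\subsection{Operators of stable type}

This case is not needed to recover the theorems of \cite{CMP}. The left-hand
side of \eqref{H1} equals $R^{-1}\int_0^R\nu(|z|>r)\,dr$, which is at most
$CR^{-\alpha}$ since $\alpha<1$.

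For \eqref{H2} we separate the small jumps, as in \cite{Wat} and \cite{CMP}.
The function $\Psi(\xi)=\int_{|z|\le K}(e^{i\xi\cdot z}-1)\,\nu_0(dz)$ is
smooth, and its derivatives of every positive order are bounded. For
$|\xi|\ge1/K$,
\[
-\operatorname{Re}\Psi(\xi)\ge\frac13\int_{|z|\le1/|\xi|}(\xi\cdot z)^2\,\nu_0(dz)
=\frac{|\xi|^{\alpha-2}}{3(2-\alpha)}
\int_{\mathbb S^{d-1}}(\xi\cdot\omega)^2\,\tilde\mu(d\omega)\ge c|\xi|^\alpha ,
\]
with $c>0$. Thus $e^\Psi$ is the characteristic function of a density $q$ in
the Schwartz class. By scaling, $q_t:=t^{-d/\alpha}q(t^{-1/\alpha}\,\cdot)$ is
the infinitely divisible density associated in the same way with the L\'evy
measure $t\,\I_{\{|z|\le Kt^{1/\alpha}\}}\nu_0$. For $t\le1$ this measure is
dominated by $t\nu$, so $\mu_t$ is the convolution of $q_t$ with a probability
measure. In particular $\mu_t$ has a density for $t\le1$, hence for all $t>0$.
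Convolution with a probability measure does not increase $[\phi]_\beta$, and
\eqref{CANCEL} gives
\[
[P_t\phi]_1\le[\phi]_\beta\int|y|^\beta|Dq_t(y)|\,dy
=t^{(\beta-1)/\alpha}\,[\phi]_\beta\int|y|^\beta|Dq(y)|\,dy .
\]
This proves (ii).\qed

\end{document}
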